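\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\def\<{\langle}
\def\>{\rangle}
\def\d{{\rm d}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\X{\mathcal{X}}
\def\L{\mathcal{L}}
\def\q{\mathsf{q}}
\def\eps{\epsilon}
\def\one{\mathbf{1}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title{The Sharp Noise Threshold for Strong Convergence of Moderately Interacting Particles with Environmental Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ moderately interacting particles with a singular kernel, driven by a common incompressible noise of correlation length $\ell_N$. Guo and Luo proved strong convergence of the mollified empirical measures to a deterministic Fokker--Planck equation when $\ell_N$ is exponentially small. We show that the necessary and sufficient condition is $\ell_N^2\log N\to0$. For polynomially small $\ell_N$ we also obtain convergence rates in the whole moderate regime, with no extra smoothing of the kernel and no sign condition on its divergence.
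\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with $N$ particles in $\R^d$, $d\ge2$, which interact moderately and are all driven by one random velocity field:
\begin{equation}\label{IPS}
\d X^{N,i}_t=\frac1N\sum_{j=1}^N(K_\eps*V^N)\big(X^{N,i}_t-X^{N,j}_t\big)\,\d t+\d W_N\big(t,X^{N,i}_t\big),\qquad 1\le i\le N.
\end{equation}
Here $K_\eps$ is a singular kernel, possibly smoothed at a scale $\eps$, and $V^N$ is a mollifier of width $N^{-\beta}$. The environmental noise $W_N$ is white in time and divergence free, with correlation length $\ell_N$. Guo and Luo \cite{GL} proved that the mollified empirical measures converge in $L^m(\Omega;C([0,T];L^1\cap L^p))$, $m>2$, to the solution of a deterministic nonlinear Fokker--Planck equation. They assume that the covariance is exponentially small in $L^r$, which in their example means $\ell_N=e^{-N}$. They also require $\beta\le\frac1{4m(d+2)}$, $\nabla\cdot K\ge0$, and that $\eps$ vanish at most logarithmically fast. Our aim is to find the condition on $\ell_N$ that is really needed.

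Moderate interaction goes back to Oelschl\"ager \cite{Oel}. For independent Brownian noises, strong convergence was obtained by a semigroup method in \cite{FLO,FOS}. Olivera, Richard and Toma\v{s}evi\'c \cite{ORT} proved polynomial rates in $L^1\cap L^p$ for $\beta<\frac{p}{2d(p-1)}$. A fixed environmental noise leads to a stochastic limit equation \cite{CF}; for singular moderate interactions see \cite{GC,KOS,dS}. That transport noise of vanishing correlation length produces a deterministic viscosity was shown by Galeati \cite{Gal} and quantified in \cite{FGL}. Flandoli and Luo \cite{FL} used this scaling to obtain weak convergence for point vortices. We know of no improvement of the strong convergence theorem of \cite{GL}.

Strong convergence depends on how fast the noise mixes. Exponential decay of negative Sobolev norms under transport noise is proved in \cite{CDG,LTZ}, and the evolution of the energy spectrum which we use appears in \cite{Gal,CM,GGM,LTZ}. We need versions of these estimates which allow a drift depending on the particles, and which apply to atomic measures.

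\subsection{The precise model}

Let $\Pi_\zeta=I_d-\zeta\otimes\zeta/|\zeta|^2$ and $\ell=\ell_N\in(0,1]$. The covariance of $W_N$ is
\[
Q_N(z)=Q(z/\ell),\qquad Q(z)=\int_{\R^d}e^{i\zeta\cdot z}\,\Pi_\zeta\,\q(|\zeta|)\,\d\zeta,\qquad Q(0)=2\nu I_d,\quad \nu>0.
\]
We write $W_N=\sum_k\sigma_kW^k$, where the $W^k$ are independent $(\mathcal F_t)$-Brownian motions and the divergence free fields $\sigma_k=\sigma^N_k$ satisfy $\sum_k\sigma_k(x)\otimes\sigma_k(y)=Q_N(x-y)$. Put $V_\lambda=\lambda^{-d}V(\cdot/\lambda)$, define $\rho_\lambda$ likewise, and set
\[
h=N^{-\beta},\qquad V^N=V_h,\qquad K_\eps=K*\rho_\eps,\qquad S^N_t=\frac1N\sum_{i=1}^N\delta_{X^{N,i}_t},\qquad \omega^N_t=V_h*S^N_t .
\]
We allow $\eps=0$, with $\rho_0=\delta_0$. The drift in \eqref{IPS} is $K_\eps*\omega^N_t$. It is smooth, so \eqref{IPS} has a unique strong solution. The limit equation is
\begin{equation}\label{PDE}
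\partial_t\omega+\nabla\cdot((K*\omega)\omega)=\nu\Delta\omega,\qquad \omega|_{t=0}=\omega_0 .
\end{equation}
Let $\X=L^1\cap L^p(\R^d)$. Under Hypothesis \ref{H1} below, \eqref{PDE} has a unique mild solution in $C([0,T_{max});\X)$ for some maximal time $T_{max}>0$; see \cite{ORT}. We fix $T<T_{max}$ and put
\[
e_N=\sup_{t\le T}\|\omega^N_t-\omega_t\|_\X .
\]

\subsection{Hypotheses and main results}

We write $B(R)$ for the centred ball of radius $R$, and $p'$ for the exponent conjugate to $p$.

\begin{hypothesis}\label{H1}
\begin{enumerate}
\item $K\in L^{p'}(B(1))$ for some $2<p<\infty$, and $K\in L^\infty(B(1)^c)$.
\item $V,\rho\in C_c^\infty(\R^d)$ are probability densities, $0<\beta<1/d$, and $0\le\eps=\eps_N\to0$.
\item $0\le\q(x)\le C(1+x)^{-d-\alpha}$ for some $\alpha>2$.
\item The initial positions $X^i_0$ are $\mathcal F_0$-measurable and i.i.d., with density $\omega_0\in L^p$.
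\end{enumerate}
\end{hypothesis}

\begin{hypothesis}\label{H2}
$\nabla\cdot K\ge0$ in the sense of distributions, and one of the following holds.
\begin{itemize}
\item[(A)] $\eps_N\ge c/\log N$ for some $c>0$.
\item[(B)] $\omega_0\in L^\infty$, $K\in C^1(\R^d\setminus\{0\})$, $|K(x)|\le C(1+|x|^{1-d})$ and $|\nabla K(x)|\le C(1+|x|^{-d})$.
\end{itemize}
\end{hypothesis}

\begin{example}\rm
The Kraichnan noise of \cite{GL} has $\q(x)=x^{-d-\alpha}\one_{\{x\ge1\}}$. Case (A) contains all the kernels of \cite{GL}, with the choice of $\eps$ made there. Case (B) allows $\eps=0$. It contains the Biot--Savart kernel, the repulsive Poisson kernel, and the repulsive Riesz kernels of order $0\le s\le d-2$.
\end{example}

\begin{theorem}\label{main}
Assume Hypotheses \ref{H1} and \ref{H2}.
\begin{itemize}
\item[(i)] Suppose that $\ell_N^2\log N\ge c>0$ along a sequence of $N$. Then there is $t_0>0$ such that, for every $t\in(0,t_0]$, no subsequence of $\omega^N_t$ along it converges in probability in $L^1$ to a deterministic limit.
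\item[(ii)] Suppose that $\ell_N^2\log N\to0$.
\begin{itemize}
\item[(a)] If $\beta<\frac1{2d+2}$, then $e_N\to0$ in probability. If $m\ge1$ and $\beta<\frac1{(m+2)d+2}$, then $e_N\to0$ in $L^m(\Omega)$.
\item[(b)] In case (A), for every $\beta<1/d$, we have $\int_0^T\|\omega^N_t-\omega_t\|^2_{L^1\cap L^2}\,\d t\to0$ in probability.
\item[(c)] In case (A), let $d=2$ and let $K$ be the Biot--Savart kernel. Assume that $\omega_0$ has a finite second moment and that $\q(x)\ge c(1+x)^{-n}$ for some $c,n>0$. Then $e_N\to0$ in probability for every $\beta<1/2$.
\end{itemize}
\end{itemize}
Thus each convergence in (a), (b), (c) holds if and only if $\ell_N^2\log N\to0$.
\end{theorem}

The $L^m$ range in (a) contains the range of $\beta$ in \cite{GL}. The bound $1/d$ cannot be raised, since for $\beta>1/d$ the support of $\omega^N_t$ has vanishing volume.

Our second result does not use Hypothesis \ref{H2}. It therefore also covers attractive kernels, such as the Keller--Segel kernel, with $\eps=0$. Let $\varpi(\lambda)=\sup_{|z|\le\lambda}\|\omega_0(\cdot+z)-\omega_0\|_\X$.

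\begin{theorem}\label{rate}
Assume Hypothesis \ref{H1} and $\ell_N\le N^{-\beta-\kappa}$ for some $\kappa>0$. Then for every $m\ge1$ and every sufficiently small $\delta>0$,
\[
\|e_N\|_{L^m(\Omega)}\le C\Big[N^{(d+3)\delta}\Big(N^{-\frac{1-d\beta}2}+(\ell_NN^\beta)^{\frac12}\Big)+\varpi(N^{-\beta}+\eps_N)+\int_{|x|>N^\delta}\omega_0\,\d x\Big]\longrightarrow0 .
\]
\end{theorem}

For instance, let $\omega_0\in W^{1,1}\cap W^{1,p}$ have moments of all orders, and take $\eps=0$, $\beta=\frac1{d+2}$ and $\ell_N\le N^{-3\beta}$. Then $e_N$ is of order $N^{-\frac1{d+2}+\delta}$ for every $\delta>0$.

\begin{remark}\rm
Two limitations should be noted.
\begin{itemize}
\item Our covariances are rescalings of one isotropic profile. This includes the example of \cite{GL}, but not every covariance allowed by the abstract hypothesis there.
\item For $\frac1{2d+2}\le\beta<\frac1d$, we prove $e_N\to0$ only in the settings of Theorem \ref{main}(ii)(c) and Theorem \ref{rate}. Whether $\ell_N^2\log N\to0$ suffices for this in general remains open. Part (ii)(b) gives a positive answer in a weaker norm.
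\end{itemize}
\end{remark}

The threshold has a simple heuristic explanation. The noise does not dissipate the density. It creates oscillations at scale $\ell$ and stretches them at rate $\ell^{-2}$. They become invisible to the mollifier after a time of order $\ell^2\log(\ell/h)$, as in Batchelor's picture \cite{Bat}, and this time has to vanish.

The paper is organized as follows. Section \ref{sec-prep} collects the tools; the main one expresses the action of the noise on radial Fourier weights through the Laplacian of $\R^{d+2}$. Section \ref{sec-pair} estimates the distance between two particles, and replaces the entropy argument of \cite{GL}. The convergence results are proved in Section \ref{sec-conv}, and the necessity of the condition in Section \ref{sec-nec}. The appendices treat the stochastic convolution, two commutator estimates and the initial data.

\section{Preparations}\label{sec-prep}

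\subsection{Notation and elementary facts}

Throughout, $N$ is large, and constants never depend on $N$. We write $\|\cdot\|_q$ for the $L^q$ norm, $\<\xi\>=(1+|\xi|^2)^{1/2}$ and $\hat\mu(\xi)=\int e^{-i\xi\cdot x}\mu(\d x)$. An event holds \emph{with high probability} (w.h.p.) if its complement has probability $O(N^{-n})$ for every $n$.

We use repeatedly that $\|K*f\|_\infty\le C\|f\|_\X$ and $\|\nabla e^{\nu t\Delta}\|_{L^q\to L^q}\le Ct^{-1/2}$, together with Gr\"onwall's lemma for the kernel $(t-s)^{-1/2}$. If $0<\lambda'\le\lambda$, then $\one_{B(L\lambda)}\le\one_{B(L'\lambda)}*V_{\lambda'}$ with $L'$ depending only on $L$ and $V$. Hence, for positive measures $\mu$,
\begin{equation}\label{compare}
\|\lambda^{-d}\one_{B(L\lambda)}*\mu\|_q\le C_L\|V_{\lambda'}*\mu\|_q,\qquad 1\le q\le\infty.
\end{equation}
For probability densities $f,g$, the identity $\|f-g\|_1=2\int(g-f)_+$ gives
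\begin{equation}\label{scheffe}
\|f-g\|_1\le CR^{d/2}\|f-g\|_2+2\int_{|x|>R}g\,\d x .
\end{equation}

The next lemma is proved in Appendix \ref{app-init}.

\begin{lemma}\label{sampling}
Let $\mu_N$ be the empirical measure of $N$ i.i.d.\ points with density $f\in L^p$, and let $\lambda=N^{-\beta'}$ with $0<\beta'<1/d$. For $q\in\{2,p\}$ and all $m\ge1$,
\[
\|V_\lambda*(\mu_N-f)\|_{L^m(\Omega;L^q)}\le C(N\lambda^d)^{-1/2},
\]
where $C$ depends on $f$ only through a bound on $\|f\|_p$. If $f$ is bounded, then $\P(\|V_\lambda*\mu_N\|_\infty>M_0)\to0$ for some constant $M_0$.
\end{lemma}

\begin{lemma}\label{kolm}
Let $Y$ be a continuous Banach space valued process on $[0,T]$, and let $a_N\ge N^{-1}$. Suppose that for all $m$,
\[
\|Y_t\|_{L^m(\Omega)}\le C_ma_N,\qquad \|Y_t-Y_s\|_{L^m(\Omega)}\le C_mN^{C_0}|t-s|^{1/2},
\]
with $C_0$ independent of $m$. Then $\sup_t\|Y_t\|\le N^\delta a_N$ w.h.p., for every $\delta>0$.
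\end{lemma}

\begin{proof}
Interpolation gives $\|Y_t-Y_s\|_{L^m(\Omega)}\le C_mN^{(C_0+1)\vartheta}a_N|t-s|^{\vartheta/2}$ for $0<\vartheta<1$. Take $\vartheta$ small and $m$ large, and apply Kolmogorov's criterion and Markov's inequality.
\end{proof}

\subsection{Flows with a random drift}

By a \emph{drift} we mean a progressively measurable field $b_t(x)$ which is smooth in $x$, and whose derivatives of each order $n\ge0$ have deterministic bounds. Since $Q\in C_b^{2+\delta}$ for some $\delta>0$, the equation
\[
\d\Phi_t(x)=b_t(\Phi_t(x))\,\d t+\sum_k\sigma_k(\Phi_t(x))\,\d W^k_t,\qquad\Phi_0(x)=x,
\]
generates a flow of $C^1$ diffeomorphisms with Jacobian $\exp\int_0^t(\nabla\cdot b_s)(\Phi_s(x))\,\d s$; see \cite[Chapter 4]{Kun}. The martingale part of each trajectory is $\sqrt{2\nu}$ times a Brownian motion. For a finite signed measure $\mu_0$, the image measure $\mu_t=(\Phi_t)_\#\mu_0$ solves
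\begin{equation}\label{SPDE}
\d\mu=\big(\nu\Delta\mu-\nabla\cdot(b\mu)\big)\,\d t-\sum_k\nabla\cdot(\sigma_k\mu)\,\d W^k .
\end{equation}
We associate with $b$ the processes
\[
S_t=(\Phi_t)_\#S^N_0,\qquad\theta_t=(\Phi_t)_\#\omega_0,\qquad\Xi_t=S_t-\theta_t .
\]
We also let $u$ be the mild solution of
\[
\partial_tu+\nabla\cdot(bu)=\nu\Delta u,\qquad u_0=\omega_0,
\]
solved for each realization of $b$. It is the density of a diffusion with drift $b$. If $\|b\|_\infty\le C$, then $\|u_t\|_q\le C\|u_0\|_q$, and the densities $u_t$ are tight, uniformly in $N$, in $t\le T$ and in the realization.

Given a stopping time $\tau$, we call $b_t=\one_{\{t<\tau\}}K_\eps*\omega^N_t$ the \emph{interaction stopped at $\tau$}. For this drift, $S_t=S^N_t$ when $t\le\tau$.

Under Hypothesis \ref{H2} we set
\[
(r,p_*)=(1/\log N,\,p)\ \text{ in case (A)},\qquad (r,p_*)=(h,\infty)\ \text{ in case (B)}.
\]
A sequence of drifts is \emph{admissible} if
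\begin{equation}\label{adm}
\nabla\cdot b\ge0,\qquad\|b\|_\infty\le C,\qquad\|\nabla^nb\|_\infty\le C_nr^{1-n}\log N\quad(n\ge1).
\end{equation}
The Jacobian is then at least $1$, so
\begin{equation}\label{contr}
\|(\Phi_t)_\#f\|_q\le\|f\|_q,\qquad1\le q\le\infty .
\end{equation}

\begin{lemma}\label{driftbound}
Assume Hypotheses \ref{H1} and \ref{H2}. Let $\mu$ be a probability measure with $\|V_r*\mu\|_{p_*}\le M$ or $\|V_h*\mu\|_{p_*}\le M$. Then $b=K_\eps*V_h*\mu$ satisfies \eqref{adm}, with constants depending on $M$.
\end{lemma}

\begin{proof}
The sign of the divergence is clear. In case (A), put $\lambda=\eps/c\ge r\ge h$. Then $|\nabla^n(\rho_\eps*V_h)|\le C\eps^{-n}\lambda^{-d}\one_{B(L\lambda)}$, and \eqref{compare} gives $\|\nabla^nb\|_\infty\le C\eps^{-n}$ for $n\ge0$.

In case (B), $\|b\|_\infty\le C\|V_h*\mu\|_\X\le C$. For $n\ge1$ we have
\[
|\nabla^n(K*V_h)(x)|\le Ch^{1-n}\big(1+(h+|x|)^{-d}\big).
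\]
To see this, put all derivatives on $V_h$ if $|x|\le Ch$, and put one of them on $K$ otherwise. Finally,
\[
(h+|\cdot|)^{-d}*\mu\le C(h+|\cdot|)^{-d}*V_h*\mu\le C(1+M\log N),
\]
and convolution with $\rho_\eps$ does not increase supremum norms.
\end{proof}

\subsection{Weighted norms and the dimension $d+2$}

For a function $w$ on $\R^d$, let $w(D)$ be the Fourier multiplier with symbol $w$, and put
\[
\mathcal E_w(\mu)=(2\pi)^{-d}\int w|\hat\mu|^2\,\d\xi,\qquad\mathcal C_w(v,\mu)=2\<v\mu,\nabla w(D)\mu\>.
\]
If $w\ge0$, we write $\|\mu\|_w^2=\mathcal E_w(\mu)$. With $\q_\ell(\zeta)=\ell^d\q(\ell|\zeta|)$, define
\[
\L w(\xi)=\int|\Pi_\zeta\xi|^2\big(w(\xi+\zeta)-w(\xi)\big)\q_\ell(\zeta)\,\d\zeta .
\]

\begin{lemma}\label{ito}
Let $w$ be bounded and radial, and let $\mu_t=(\Phi_t)_\#\mu_0$. Assume that $\<\xi\>^2w\in L^1$, or that $\sup_{t\le T}\|\mu_t\|_{H^1}<\infty$ a.s. Then
\[
\d\mathcal E_w(\mu_t)=\big(\mathcal E_{\L w}(\mu_t)+\mathcal C_w(b_t,\mu_t)\big)\,\d t+\sum_k\mathcal C_w(\sigma_k,\mu_t)\,\d W^k_t .
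\]
\end{lemma}

\begin{proof}
Apply It\^o's formula to $|\hat\mu_t(\xi)|^2$, using \eqref{SPDE} and the identities
\begin{equation}\label{qv}
\sum_k|\xi\cdot\widehat{\sigma_k\mu}(\xi)|^2=\int|\Pi_\zeta\xi|^2|\hat\mu(\xi-\zeta)|^2\q_\ell(\zeta)\,\d\zeta,\qquad2\nu|\xi|^2=\int|\Pi_\zeta\xi|^2\q_\ell(\zeta)\,\d\zeta .
\end{equation}
Integrate against $w\one_{B(R)}$ and let $R\to\infty$. Either assumption justifies the limit, because $\Pi_\zeta\xi=\Pi_\zeta(\xi-\zeta)$. The change of variables $\xi\to\xi+\zeta$ produces $\L w$.
\end{proof}

We regard a radial function on $\R^d$ also as a radial function on $\R^{d+2}$, and we write $\Delta_{d+2}$ for the Laplacian there.

\begin{lemma}\label{lift}
There is a radial function $\Gamma\ge0$ on $\R^{d+2}$ such that, for every radial $w\in C_b^2$,
\[
\L w(\xi)=|\xi|^2\,(\Gamma*\Delta_{d+2}w)(\xi),
\]
the convolution being taken in $\R^{d+2}$. Moreover $\|\Gamma\|_{L^1(\R^{d+2})}\le C\ell^{-2}$, and $\int_{|y|\le L}\Gamma\ge c\min(\ell^{-2},L^2)$ for all $L>0$.
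\end{lemma}

\begin{proof}
Let $\vartheta$ be the angle between $\zeta$ and $\xi$. Then $|\Pi_\zeta\xi|^2=|\xi|^2\sin^2\vartheta$, and $|\xi+\zeta|$ depends only on $|\xi|$, $|\zeta|$ and $\vartheta$. The angular measure $\sin^{d-2}\vartheta\,\d\vartheta$ of $\R^d$, multiplied by $\sin^2\vartheta$, is the angular measure of $\R^{d+2}$. Therefore
\[
\L w(\xi)=2\nu|\xi|^2\int_0^\infty(\mathcal M_{x/\ell}w-w)(\xi)\,\pi(\d x).
\]
Here $\mathcal M_a$ is the mean over spheres of radius $a$ in $\R^{d+2}$, and $\pi$ is the probability measure proportional to $x^{d-1}\q(x)\,\d x$. Green's formula gives $\mathcal M_aw-w=c_d(|\cdot|^{-d}-a^{-d})_+*\Delta_{d+2}w$. So we can take
\[
\Gamma(y)=2\nu c_d\int\big(|y|^{-d}-(\ell/x)^d\big)_+\,\pi(\d x).
\]
Its mass is $C\ell^{-2}\int x^2\pi(\d x)$, which is finite, and $\Gamma(y)\ge c|y|^{-d}$ for $|y|\le c/\ell$.
\end{proof}

The lemma will be combined with the following inequality, valid for $0<\gamma<d$:
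\begin{equation}\label{super}
\Delta_{d+2}\<\xi\>^{-\gamma}=-\gamma\<\xi\>^{-\gamma-4}\big(d+2+(d-\gamma)|\xi|^2\big)\le-\gamma(d-\gamma)\<\xi\>^{-\gamma-2}.
\end{equation}
The drift terms are controlled by the next lemma, proved in Appendix \ref{app-comm}.

\begin{lemma}\label{comm}
\begin{itemize}
\item[(i)] Let $w=\<\xi\>^{-\gamma}$ with $0\le\gamma\le2$. If $v\in C^1_b$, $\nabla\cdot v\ge0$ and $f\in H^1$, then $\mathcal C_w(v,f)\le\gamma\|\nabla v\|_\infty\|f\|_w^2$.
\item[(ii)] Let $w=\<r\xi\>^{-\gamma}\<\eta\xi\>^{-4}$ with $d-1\le\gamma\le d$ and $0<\eta\le r$, and let $w_1=|r\xi|^2\<r\xi\>^{-2}w$. If $b$ satisfies \eqref{adm} and $\mu$ is a finite signed measure, then $\mathcal C_w(b,\mu)\le C\log N\,\|\mu\|_{w_1}\|\mu\|_w$.
\end{itemize}
\end{lemma}

\section{Estimates on the distance between two particles}\label{sec-pair}

In this section $b$ is a drift with $\|b\|_\infty\le C$ and $\ell^2\|\nabla b\|_\infty\le o(1)$. No sign is imposed on its divergence. We put $X^i_t=\Phi_t(X^i_0)$ and $R_t=R^{ij}_t=|X^i_t-X^j_t|>0$ for $i\ne j$.

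The noise acts on $X^i-X^j$ through the generator
\[
\mathcal A=(Q_N(0)-Q_N(z)):\nabla^2=\nabla\cdot\big((Q_N(0)-Q_N(z))\nabla\big).
\]
By isotropy, $z$ is an eigenvector of $Q_N(0)-Q_N(z)$. For $|z|=x$ the eigenvalue is
\[
a(x)=\int(1-\cos x\zeta_1)\big(1-\zeta_1^2/|\zeta|^2\big)\q_\ell(\zeta)\,\d\zeta\asymp\min(x^2/\ell^2,1).
\]
On radial functions we thus have $\mathcal AF=x^{1-d}(x^{d-1}aF')'$. In particular,
\begin{equation}\label{poisson}
F'(x)=-\frac1{x^{d-1}a(x)}\int_0^xy^{d-1}\psi(y)\,\d y\qquad\text{implies}\qquad\mathcal AF=-\psi .
\end{equation}

\begin{lemma}\label{pair1}
For $0<\gamma<d$ and $0<\lambda\le\ell/2$,
\[
\E\int_0^TR_t^{-\gamma}\,\d t\le C,\qquad\P\Big(\inf_{t\le T}R_t\le\lambda\Big)\le C\ell^{-2}\lambda^\gamma .
\]
\end{lemma}

\begin{proof}
Take $\psi(x)=x^{-\gamma}$ in \eqref{poisson}, with $F(2)=0$. Let $\tilde F=\chi F$, where $\chi\ge0$ is a smooth cut-off equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $0\le\tilde F\le Cx^{-\gamma}$, and $\tilde F\ge c\ell^2x^{-\gamma}$ for $x\le\ell/2$.

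Since $|F'|\le Cx^{1-\gamma}(1+\ell^2/x^2)$, the contribution of $b$ to $\d\tilde F(R_t)$ at $R_t=x\le1$ is at most
\[
\min\big(\|\nabla b\|_\infty x,\,2\|b\|_\infty\big)|F'(x)|\le C\big(\ell^2\|\nabla b\|_\infty+x\big)x^{-\gamma}\le\tfrac12x^{-\gamma}+C .
\]
For $x\ge1$ all the drift terms are bounded. Hence
\[
\d\tilde F(R_t)\le\big(C-\tfrac12R_t^{-\gamma}\big)\,\d t+\d M_t
\]
with a local martingale $M$. As $\omega_0\in L^2$, the vector $X^i_0-X^j_0$ has a bounded density, so $\E\tilde F(R_0)\le C$. Both assertions follow by optional stopping.
\end{proof}

\begin{lemma}\label{pair2}
Assume also that $\ell\le h$ and $\|\nabla b\|_\infty\le C/h$. Fix $\delta>0$ and put $t_n=nh^2N^{-2\delta}$. Then w.h.p., for all $i\ne j$ and all $n$ with $t_n\le T$,
\begin{equation}\label{window}
\sup_{t\in[t_n,t_{n+1}]}|X^i_t-X^i_{t_n}|<h,\qquad\int_{t_n}^{t_{n+1}}e^{-R^{ij}_t/2\ell}\,\d t<t_1N^{3\delta}\,\frac\ell h .
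\end{equation}
\end{lemma}

\begin{proof}
There are only polynomially many triples $(i,j,n)$, so we may fix one. The first bound holds because $X^i$ is a Brownian motion with bounded drift.

Take $\psi(x)=e^{-x/2\ell}$ in \eqref{poisson}. Then $|F'(x)|\le C\ell^2/x$ for all $x>0$. In It\^o's formula for $F(R_t)$, the contribution of $b$ is therefore at most $C\ell^2/h$. The martingale has quadratic variation rate $2a|F'|^2\le C\ell^2$. So w.h.p.
\[
\int_{t_n}^{t_{n+1}}\psi(R_t)\,\d t\le C\ell^2\log_+\frac{R_{t_{n+1}}}{R_{t_n}}+\frac{C\ell^2t_1}h+N^\delta\ell\sqrt{t_1}.
\]
W.h.p.\ we have $R_{t_{n+1}}\le R_{t_n}+2h$. By Lemma \ref{pair1} with $\gamma=1$, we also have $R_{t_n}\ge\ell^2e^{-(\log N)^2}$ w.h.p. The logarithm is then at most $C(\log\frac1\ell+(\log N)^2)$. Since $\frac\ell h\log\frac1\ell\le C\log N$, the second bound follows.
\end{proof}

\section{Convergence of the mollified empirical measures}\label{sec-conv}

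We first treat the case where $\ell$ is much smaller than $h$, by the semigroup method of \cite{FLO,ORT,GL}. For larger $\ell$ we write $S=\theta+\Xi$ and estimate the two parts separately.

\subsection{Proof of Theorem \ref{rate}}

Let $\tau=T\wedge\inf\{t:\|\omega^N_t-\omega_t\|_\X\ge1\}$, and let $b$ be the interaction stopped at $\tau$. By \eqref{compare}, $\|b\|_\infty\le C$ and $\|\nabla b\|_\infty\le C/h$, so Section \ref{sec-pair} applies. For $t\le\tau$, equation \eqref{SPDE} gives
\begin{equation}\label{mild}
\omega^N_t=e^{\nu t\Delta}\omega^N_0-\int_0^t\nabla\cdot e^{\nu(t-s)\Delta}V_h*(b_sS_s)\,\d s-Z_t,
\end{equation}
where
\[
Z_t=\sum_k\int_0^t\nabla\cdot e^{\nu(t-s)\Delta}V_h*(\sigma_kS_s)\,\d W^k_s .
\]
Put $a_N=(Nh^d)^{-1/2}+(\ell/h)^{1/2}$. The following estimate is proved in Appendix \ref{app-conv}.

\begin{proposition}\label{stochconv}
For $q\in\{2,p\}$ and $\delta>0$, we have $\sup_{t\le\tau}\|Z_t\|_q\le N^{3\delta}a_N$ w.h.p.
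\end{proposition}

To pass to $L^1$, let $R=N^\delta$ and $a_N'=\int_{|x|>R}\omega_0+N^{-1/2+\delta}$. By Hoeffding's inequality, $S_0(B(R)^c)\le a_N'$ w.h.p. Also, w.h.p.\ no particle moves by more than $R$ before time $\tau$. Then $S_t(B(2R)^c)\le a'_N$ for $t\le\tau$. Solving \eqref{mild} for $Z_t$ and using the Gaussian tails of the heat kernel, we obtain $\|Z_t\|_{L^1(B(4R)^c)}\le Ca_N'$. On $B(4R)$ we use the Cauchy--Schwarz inequality and Proposition \ref{stochconv}. The initial error is handled by Lemma \ref{sampling} and \eqref{scheffe}. Altogether, w.h.p.,
\begin{equation}\label{forcing}
\|\omega^N_0-\omega_0\|_\X+\sup_{t\le\tau}\|Z_t\|_\X\le C\big(N^{(d+3)\delta}a_N+a'_N+\varpi(h)\big).
\end{equation}

Translates of $\omega$ also solve \eqref{PDE}. By Gr\"onwall's lemma, $\|\omega_t(\cdot+z)-\omega_t\|_\X\le C\varpi(|z|)$ for $t\le T$. Let $\bar b=K*\omega_s$. For $s<\tau$ it follows that
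\[
|\bar b(x)-\bar b(y)|\le C\varpi(|x-y|),\qquad\|b_s-\bar b\|_\infty\le C\big(\|\omega^N_s-\omega_s\|_\X+\varpi(\eps)\big).
\]
Since $V$ has compact support and $\varpi$ is subadditive,
\[
|V_h*(b_sS_s)-\bar b\,\omega^N_s|\le\big(\|b_s-\bar b\|_\infty+C\varpi(h)\big)\omega^N_s .
\]
Hence
\[
\|V_h*(b_sS_s)-\bar b\,\omega_s\|_\X\le C\big(\|\omega^N_s-\omega_s\|_\X+\varpi(h+\eps)\big).
\]

Subtract the mild form of \eqref{PDE} from \eqref{mild}, and apply Gr\"onwall's lemma and \eqref{forcing}. This shows that w.h.p.\ $\sup_{t\le\tau}\|\omega^N_t-\omega_t\|_\X$ obeys the bound stated in the theorem. For small $\delta$ that bound tends to $0$, so $\tau=T$ w.h.p.\ by continuity. On the exceptional event we use the deterministic bound $\|\omega^N_t\|_\X\le Ch^{-d}\le CN$. \qed

\subsection{Mixing of the transported density}

\begin{proposition}\label{mixing}
Let $b$ be admissible and $\ell^2\log N\to0$. For $\chi_N=V_h$ and for $\chi_N=\rho_\eps*V_h$,
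\[
\sup_{t\le T}\|\chi_N*\theta_t-u_t\|_{L^2\cap L^p}\to0\quad\text{in probability}.
\]
\end{proposition}

\begin{proof}
For fixed $b$, the maps $\omega_0\mapsto\theta_t$ and $\omega_0\mapsto u_t$ are linear and uniformly bounded on every $L^q$. So we may keep $b$ and replace the initial datum by a function in $C_c^\infty$. By interpolation with $L^\infty$, it is then enough to prove convergence in $L^2$. For such data, $\theta_t$ is $C^1$ with compact support, and Lemma \ref{ito} applies. The mild formula for $u$ gives
\begin{equation}\label{ureg}
\|u_t\|_{H^{1/2}}\le C,\qquad\|u_t-u_s\|_2\le C|t-s|^{1/4}.
\end{equation}

We use a negative Sobolev norm of very small order:
\[
w=\<\xi\>^{-\gamma},\qquad\gamma=\min\big(\ell^{3/2},1/\log N\big),\qquad A=(\gamma\ell^2)^{-1/4}.
\]
The assumption $\ell^2\log N\to0$ means that $\gamma/\ell^2\to\infty$. Therefore
\begin{equation}\label{param}
\gamma/\ell\to0,\qquad A\ell\to0,\qquad\gamma A^2\to\infty,\qquad A\le1/\gamma .
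\end{equation}
Let $\mu=\theta-u$. Let $P_A$ be the projection onto the frequencies $|\xi|\le A$, and $P_A^\perp=1-P_A$.

\step{Step 1. High frequencies.} The function $\<\cdot\>^{-\gamma-2}$ decreases at most by a constant factor on the ball of radius $\<\xi\>$ around $\xi$. Hence Lemma \ref{lift} and \eqref{super} give
\[
-\L w\ge c\gamma|\xi|^2\<\xi\>^{-2}\min\big(\ell^{-2},\<\xi\>^2\big)w\ge c\gamma A^2w\one_{\{|\xi|>A\}} .
\]
By Lemma \ref{comm}(i), $\mathcal C_w(b,\theta)\le C\gamma\log N\le C$.

Next let $v=\sum_kc_k\sigma_k$ be a finite sum with $\sum_kc_k^2\le1$. It is divergence free, and $\|\nabla v\|_\infty^2\le-\Delta\,{\rm Tr}\,Q_N(0)=C\ell^{-2}$. Applying Lemma \ref{comm}(i) to all such $v$ yields $\sum_k\mathcal C_w(\sigma_k,\theta)^2\le C\gamma^2\ell^{-2}$. By Lemma \ref{ito},
\begin{equation}\label{energy}
\d\|\theta_t\|_w^2+c\gamma A^2\|P_A^\perp\theta_t\|_w^2\,\d t\le C\,\d t+\d M_t,\qquad\E\sup_{t\le T}M_t^2\le C\gamma^2\ell^{-2}\to0 .
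\end{equation}
In particular $\E\int_0^T\|P_A^\perp\theta_t\|_w^2\,\d t\to0$. By \eqref{ureg}, the same holds with $\mu$ in place of $\theta$.

\step{Step 2. Low frequencies.} We have
\[
P_A\mu_t=-\int_0^t\nabla\cdot e^{\nu(t-s)\Delta}P_A(b_s\mu_s)\,\d s-\sum_k\int_0^t\nabla\cdot e^{\nu(t-s)\Delta}P_A(\sigma_k\theta_s)\,\d W^k_s .
\]
By \eqref{qv} and $\q_\ell\le C\ell^d$, the last term has mean square $L^2$ norm at most $C(A\ell)^d\to0$.

Put $A'=e^{1/\gamma}$. Then $\|P_{A'}\mu\|_2\le C\|\mu\|_w$. Since $\|b\|_{W^{1,\infty}}\le C\log N\le C/\gamma$, we also have
\[
\|P_A(bP_{A'}^\perp\mu)\|_2\le CA\|b\|_{W^{1,\infty}}\|P_{A'}^\perp\mu\|_{H^{-1}}\le C\gamma^{-2}e^{-1/\gamma}\to0 .
\]
Thus $\|P_A(b\mu)\|_2\le C\|\mu\|_w+o(1)$. Together with Step 1, this shows that $y(t)=(\E\|\mu_t\|_w^2)^{1/2}$ satisfies
\[
y(t)\le y_0(t)+C\int_0^t(t-s)^{-1/2}y(s)\,\d s,\qquad\|y_0\|_{L^2(0,T)}\to0 .
\]
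Multiply by $e^{-\lambda t}$ with $\lambda$ large and use Young's inequality. We obtain
\begin{equation}\label{integrated}
\E\int_0^T\|\mu_t\|_w^2\,\d t\to0 .
\end{equation}

\step{Step 3. Uniformity in time.} In this step $o(1)$ denotes quantities tending to $0$ in probability, uniformly in $t$. Fix $s_0>0$. For $t\ge s_0$, we deduce from \eqref{energy}, \eqref{integrated} and \eqref{ureg} that
\[
\|\theta_t\|_w^2\le\frac1{s_0}\int_{t-s_0}^t\|\theta_s\|_w^2\,\d s+Cs_0+o(1)\le\|u_t\|_2^2+Cs_0^{1/4}+o(1).
\]
For $t\le s_0$ the same final bound follows by comparing with time $0$. As $s_0$ is arbitrary and $\|u_t\|_2^2=\|u_t\|_w^2+o(1)$, we get $\|\theta_t\|_w^2\le\|u_t\|_w^2+o(1)$.

Now fix $A_0$. The $L^2$-valued process $P_{A_0}\mu$ is the sum of a uniformly Lipschitz process and a martingale with quadratic variation $O(\ell^d)$. So \eqref{integrated} implies $\|P_{A_0}\mu_t\|_2=o(1)$. Since $\|P^\perp_{A_0}u_t\|_2\le CA_0^{-1/2}$ and $A_0$ is arbitrary, $\<\mu_t,w(D)u_t\>=o(1)$. Consequently
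\[
\|\mu_t\|_w^2=\|\theta_t\|_w^2-\|u_t\|_w^2-2\<\mu_t,w(D)u_t\>\le o(1).
\]
Finally, $|\hat\chi_N(\xi)|^2\le C\<h\xi\>^{-\gamma}\le Ch^{-\gamma}w(\xi)\le Cw(\xi)$, and $\|\chi_N*u_t-u_t\|_2\le C(h+\eps)^{1/2}$. This finishes the proof.
\end{proof}

\subsection{The discreteness error}

The difference $\Xi=S-\theta$ starts from the sampling error. We must show that the flow does not carry this error to the visible scales, although the drift depends on the sample. Fix a small $\delta>0$, and put
\[
\gamma=d-\delta,\qquad\eta=N^{-1/d},\qquad w=\<r\xi\>^{-\gamma}\<\eta\xi\>^{-4},\qquad g=\min\big(|\xi|^2,\ \ell^{-2}|r\xi|^2\<r\xi\>^{-2}\big).
\]
Note that $\eta\le h\le r$.

\begin{proposition}\label{discrete}
Let $b$ be admissible and $\ell^2\log N\to0$. Then
\[
Y:=\sup_{t\le T}\|\Xi_t\|_w^2+\int_0^T\|\Xi_t\|^2_{gw}\,\d t
\]
satisfies $\P(Y>\lambda)\le C\lambda^{-1}N^{-1+2\delta}\ell^{-2}r^{-d}$ for all $\lambda>0$.
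\end{proposition}

\begin{proof}
\step{Step 1. The action of the noise.} By \eqref{super} and the product rule,
\[
\Delta_{d+2}w\le-\gamma\delta\,r^2\<r\xi\>^{-2}w+C\eta^2\<\eta\xi\>^{-2}w .
\]
The second term is absorbed by half of the first unless $(\eta/r)\<r\xi\>\ge c_\delta$. In that case $\<r\xi\>\ge c(r/\eta)\<\eta\xi\>$. Hence
\[
\Delta_{d+2}w\le-c\,r^2\<r\xi\>^{-2}w+Cf,\qquad f=(\eta/r)^\gamma\eta^2\<\eta\xi\>^{-d-4}.
\]
The function $\<r\,\cdot\>^{-2}w$ decreases at most by a constant factor on the ball of radius $\<r\xi\>/r$ around $\xi$. So Lemma \ref{lift} gives
\begin{equation}\label{Lw}
\L w\le-c\,gw+CH,\qquad H=(\eta^{-2}+|\xi|^2)\,\Gamma*f .
\end{equation}
For radial functions, $|\xi|^2\,\d\xi$ on $\R^d$ is a multiple of Lebesgue measure on $\R^{d+2}$. Splitting the integral at $|\xi|=1/\eta$, we find
\[
\|H\|_{L^1(\R^d)}\le C\|\Gamma\|_{L^1(\R^{d+2})}\big(\eta^{-d-2}\|f\|_\infty+\|f\|_{L^1(\R^{d+2})}\big)\le C\ell^{-2}r^{-\gamma}\eta^{\gamma-d}.
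\]

\step{Step 2. The source term.} For a positive measure $\mu$ let $I(\mu)=\iint e^{-|x-y|^2/\eta^2}\mu(\d x)\mu(\d y)$. For every $\xi_0$,
\[
\int e^{-\eta^2|\xi-\xi_0|^2/4}|\hat\mu(\xi)|^2\,\d\xi=c\eta^{-d}\iint e^{-i\xi_0\cdot(x-y)}e^{-|x-y|^2/\eta^2}\mu(\d x)\mu(\d y)\le c\eta^{-d}I(\mu).
\]
The function $H$ varies by at most a constant factor on balls of radius $1/\eta$, because $f$ does. Therefore $\mathcal E_H(\mu)\le C\|H\|_1I(\mu)$.

By \eqref{contr}, $I(\theta_t)\le C\eta^d$. Also
\[
I(S_t)\le\frac1N+\frac{C\eta^\gamma}{N^2}\sum_{i\ne j}(R^{ij}_t)^{-\gamma}.
\]
Lemma \ref{pair1} applies, since $\ell^2\|\nabla b\|_\infty\le C\ell^2\log N\to0$. We conclude that
\begin{equation}\label{source}
\E\int_0^T\mathcal E_H(\Xi_t)\,\d t\le C\ell^{-2}r^{-\gamma}\eta^{2\gamma-d}\le CN^{-1+\delta}\ell^{-2}r^{-d}.
\end{equation}
By independence of the initial positions, $\E\|\Xi_0\|_w^2\le N^{-1}\int w\le CN^{-1+\delta}r^{-d}$.

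\step{Step 3. The drift.} In the notation of Lemma \ref{comm}(ii), $w_1\le(\ell\vee r)^2gw$. By that lemma and Young's inequality,
\[
\mathcal C_w(b,\Xi)\le\frac c2\|\Xi\|_{gw}^2+\Lambda\|\Xi\|_w^2,\qquad\Lambda=C(\ell\vee r)^2(\log N)^2=o(\log N).
\]
Lemma \ref{ito} and \eqref{Lw} now yield
\[
e^{-\Lambda t}\|\Xi_t\|_w^2+\frac c2\int_0^te^{-\Lambda s}\|\Xi_s\|_{gw}^2\,\d s\le\|\Xi_0\|_w^2+C\int_0^t\mathcal E_H(\Xi_s)\,\d s+M_t,
\]
where $M$ is a local martingale. The right side is nonnegative, and its expectation at any stopping time is at most $CN^{-1+\delta}\ell^{-2}r^{-d}$ by \eqref{source} and Fatou's lemma. Stop it when it reaches a given level, and use $e^{\Lambda T}\le N^\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(ii)}

Fix $\kappa>0$, small in terms of $\beta$, $d$ and $m$. Along the indices with $\ell\le hN^{-\kappa}$, all the assertions follow from Theorem \ref{rate}. So we assume that $\ell\ge hN^{-\kappa}$, and we take $\delta=\kappa$ in Proposition \ref{discrete}.

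\step{Step 1. Removing the stopping time.} Let
\[
\tau=\inf\{t:\|V_r*S^N_t\|_{p_*}\ge\|\omega_0\|_{p_*}+1\},
\]
and let $b$ be the interaction stopped at $\tau$. It is admissible by Lemma \ref{driftbound}. The functions $\hat V$ and $\hat\rho$ decay rapidly. So Plancherel's identity, the Cauchy--Schwarz inequality and interpolation give, for $2\le q\le\infty$ and $t\le T$,
\begin{equation}\label{fromY}
\|V_r*\Xi_t\|_q^2+\|\rho_\eps*V_h*\Xi_t\|_q^2\le Cr^{-d}Y,\qquad\|V_h*\Xi_t\|_q^2\le Cr^dh^{-2d}Y .
\end{equation}
By Proposition \ref{discrete},
\begin{equation}\label{tailY}
\P(Y>\lambda)\le C\lambda^{-1}N^{-1+4\kappa}h^{-2}r^{-d}.
\end{equation}
Hence $r^{-d}Y\to0$ in probability. In case (A) this holds for every $\beta<1/d$, because $2\beta<1$. In case (B) it holds for $\beta<\frac1{2d+2}$. By \eqref{contr}, the event $\tau\le T$ forces $\sup_{t\le T}\|V_r*\Xi_t\|_{p_*}\ge1$. Thus $\P(\tau\le T)\to0$.

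\step{Step 2. Identifying the limit.} By \eqref{fromY}, Proposition \ref{mixing}, \eqref{scheffe} and the tightness of $u$,
\[
e_N':=\sup_{t\le T}\|\rho_\eps*V_h*S_t-u_t\|_\X\to0\quad\text{in probability}.
\]
On $\{\tau>T\}$ we have $\|b_t-K*\omega_t\|_\infty\le C(e_N'+\|u_t-\omega_t\|_\X)$. Comparing the mild formulas for $u$ and $\omega$, we get $\sup_t\|u_t-\omega_t\|_\X\le Ce_N'$ on this event. Using Proposition \ref{mixing} again,
\begin{equation}\label{thetaconv}
\sup_{t\le T}\|V_h*\theta_t-\omega_t\|_{L^2\cap L^p}\to0\quad\text{in probability}.
\end{equation}
In view of \eqref{scheffe}, it remains to estimate $V_h*\Xi$ in $L^2$ and $L^p$.

\step{Step 3. Proof of (a).} By \eqref{fromY} and \eqref{tailY},
\[
\P\Big(\sup_{t\le T}\|V_h*\Xi_t\|_q>\lambda\Big)\le C\lambda^{-2}N^{-1+4\kappa}h^{-2d-2}.
\]
This tends to $0$ if $\beta<\frac1{2d+2}$, and then $e_N\to0$ in probability. Outside an event of probability $CN^{-1+4\kappa}h^{-2d-2}$ we have $\tau>T$ and $\sup_t\|\omega^N_t\|_p\le\|\omega_0\|_p+1$, so that $e_N\le C$. On that event $e_N\le Ch^{-d}$. Convergence in $L^m(\Omega)$ follows when $\beta((m+2)d+2)<1$.

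\step{Step 4. Proof of (b).} For $|\xi|\le1/r$ we have $|\hat V(h\xi)|^2\le Cw$. For $|\xi|\ge1/r$ we have $g\ge\frac12\min(|\xi|^2,\ell^{-2})$. As $d\ge2$, this gives $|\hat V(h\xi)|^2\le C(r/h)^d(\ell^2+h^2)\,gw$. Therefore
\[
\int_0^T\|V_h*\Xi_t\|_2^2\,\d t\le CY+CN^{2\kappa}(r/h)^d\ell^2\,Y .
\]
The first term tends to $0$ by Step 1. By Proposition \ref{discrete}, the second is of order $N^{4\kappa}(Nh^d)^{-1}$ in probability. This proves (b).

\step{Step 5. Proof of (c).} Here the interaction can be absorbed into the noise by Girsanov's theorem; a similar device is used for a regularized Euler equation in \cite{LTZ}. The kernel $K_\eps*V_h$ is Lipschitz. By \cite{CF} there is a drift $\bar b$, adapted to the noise, whose flow $\bar\Phi$ satisfies
\[
\bar b_t=K_\eps*V_h*\bar\theta_t,\qquad\bar\theta_t=(\bar\Phi_t)_\#\omega_0 .
\]
Since $\nabla\cdot\bar b=0$, we have $\|\bar\theta_t\|_p=\|\omega_0\|_p$, and $\bar b$ is admissible by Lemma \ref{driftbound}. The argument of Step 2, with $\bar\theta$ in place of $S$, proves \eqref{thetaconv} for $\bar\theta$.

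Given the noise, the points $\bar X^i_t=\bar\Phi_t(X^i_0)$ are i.i.d.\ with density $\bar\theta_t$. Let $\bar S_t$ be their empirical measure. Apply Lemma \ref{sampling} conditionally on the noise, and then Lemma \ref{kolm}. The increment bound needed there follows from $\|\bar X^i_t-\bar X^i_s\|_{L^m(\Omega)}\le C_m|t-s|^{1/2}$. With \eqref{scheffe}, we obtain $\sup_{t\le T}\|V_h*\bar S_t-\omega_t\|_\X\to0$ in probability.

The field $v_t=K_\eps*V_h*(\bar S_t-\bar\theta_t)$ is divergence free. By the spectral description of the reproducing kernel space of $Q_N$, we can write $v_t=\sum_kc_k(t)\sigma_k$ with $\sum_kc_k(t)^2=C\int|\hat v_t|^2/\q_\ell\,\d\xi$, provided that this integral is finite. We have
\[
\E\big|\widehat{\bar S_t}(\xi)-\widehat{\bar\theta_t}(\xi)\big|^2\le\frac CN\min(1,|\xi|^2),\qquad|\hat K(\xi)|=|\xi|^{-1},\qquad\frac1{\q_\ell(\xi)}\le C\ell^{-2}\<\xi\>^n .
\]
Hence
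\[
\E\sum_kc_k(t)^2\le\frac{C\eps^{-n-2}}{N\ell^2}\le C(\log N)^{n+2}N^{-1+2\beta+2\kappa}\to0 .
\]
Stop $c$ when $\int_0^t\sum_kc_k^2\,\d s$ reaches $1$, and change the measure so that the processes $W^k-\int_0^\cdot c_k\,\d s$ are Brownian motions. The density tends to $1$ in $L^1(\Omega)$. Under the new measure, $(\bar X^i)_i$ solves \eqref{IPS} up to the stopping time, and this time exceeds $T$ with probability tending to $1$. By uniqueness for \eqref{IPS}, the total variation distance between the laws of $(\bar X^i)_i$ and $(X^{N,i})_i$ on $[0,T]$ tends to $0$. So $e_N\to0$ in probability. \qed

\section{Necessity of the condition on the noise}\label{sec-nec}

We now prove Theorem \ref{main}(i), so we assume that $\ell^{-2}\le C\log N$. Fix $\beta<\beta'<1/d$, and put
\[
h'=N^{-\beta'},\qquad\kappa=(\beta'-\beta)/2,\qquad f=V_{h'}*S^N_0 .
\]
By Lemma \ref{sampling} and \eqref{scheffe}, $\|f-\omega_0\|_1\to0$ in probability, and $\P(\|f\|_{p_*}>M_0)\to0$ for some $M_0$.

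Let $\tau=\inf\{t:\|\omega^N_t\|_{p_*}\ge M\}$, where $M$ will depend only on $M_0$ and $V$. The interaction $b$ stopped at $\tau$ is admissible. We have $\|\nabla b\|_\infty\le C\log N$ and $|Q_N(0)-Q_N(z)|\le C|z|^2\log N$. By It\^o's formula, for each $n\in\R$ there is $C_n>0$ such that
\begin{equation}\label{supermart}
N^{-C_nt}\,|\Phi_t(x)-\Phi_t(y)|^n\quad\text{is a supermartingale}
\end{equation}
whenever $x,y$ are $\mathcal F_0$-measurable and $x-y\ne0$ is deterministic.

\step{Step 1. For short times the particles follow the transported density.} Take $n=4/\kappa$ and $t_0\le1/C_n$. For $z\in{\rm supp}\,V_{h'}$, the maximal inequality gives
\[
\P\Big(\sup_{t\le t_0}|\Phi_t(X^i_0+z)-\Phi_t(X^i_0)|>hN^{-\kappa}\Big)\le CN^{-n\kappa+1}=CN^{-3}.
\]
Call $z$ bad for $i$ if this event occurs. By Markov's inequality and a union bound, with probability at least $1-C/N$ the bad set of every $i$ has $V_{h'}$-measure at most $1/N$. On this event, for $t\le t_0$,
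\[
V_h*S_t\le Ch^{-d}\one_{B(Lh)}*(\Phi_t)_\#f,\qquad\|V_h*S_t-V_h*(\Phi_t)_\#f\|_1\le CN^{-\kappa}+2/N,
\]
where $C$ and $L$ depend only on $V$. The first bound and \eqref{contr} give $\|V_h*S_t\|_{p_*}\le C_V\|f\|_{p_*}$. We choose $M=C_VM_0+1$; then $\P(\tau\le t_0)\to0$. The second bound now gives
\begin{equation}\label{follow}
\E\|\omega^N_t-V_h*\theta_t\|_1\to0,\qquad t\le t_0 .
\end{equation}

\step{Step 2. A strong limit cannot increase along trajectories.} Decrease $t_0$ so that $C_{-d-1}t_0\le\beta/2$, and fix $t\in(0,t_0]$. Suppose that $\omega^N_t\to g$ in probability in $L^1$ along a subsequence, where $g$ is a deterministic probability density. By \eqref{follow}, $\E\|V_h*\theta_t-g\|_1\to0$ along it.

Let $\varphi\ge0$ belong to $C_c^\infty$ and let $\lambda>0$. The Jacobian of $\Phi_t$ is at least $1$, so $\int V_h(\Phi_t(y)-\Phi_t(x))\,\d x\le1$. Therefore
\[
\big(V_h*(\Phi_t)_\#\varphi\big)(\Phi_t(y))\le\varphi(y)+\lambda\|\nabla\varphi\|_\infty+\|\varphi\|_\infty\int_{|x-y|>\lambda}V_h\big(\Phi_t(y)-\Phi_t(x)\big)\,\d x .
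\]
We have $V_h(z)\le Ch|z|^{-d-1}$. By \eqref{supermart} with $n=-d-1$, the last integral has expectation at most $ChN^{\beta/2}/\lambda\to0$.

Composition with $\Phi_t$ does not increase $L^1$ norms. So we may let $N\to\infty$, then $\lambda\to0$, and then $\varphi\to\omega_0$ in $L^1$. For every bounded measurable set $E$ we obtain
\begin{equation}\label{monotone}
\E\int_E\big(g(\Phi_t(y))-\omega_0(y)\big)_+\,\d y\to0 .
\end{equation}

\step{Step 3. The contradiction.} Choose $a>0$ such that $E'=\{g>2a\}$ has positive measure. As $\omega_0$ is integrable, there is a bounded set $E\subset\{\omega_0<a\}$ of positive measure. Each trajectory $\Phi_\cdot(y)$ is a Brownian motion with a drift bounded uniformly in $N$. Girsanov's theorem and the Cauchy--Schwarz inequality give $\P(\Phi_t(y)\in E')\ge c>0$ for all $y\in E$ and all $N$. The left side of \eqref{monotone} is thus at least $ac|E|$, a contradiction. This proves (i).

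For the last sentence of Theorem \ref{main}, note that each convergence in (ii) implies $\E\int_0^T\|\omega^N_t-\omega_t\|_1\,\d t\to0$. Every subsequence then has a further subsequence along which $\omega^N_t\to\omega_t$ in probability in $L^1$ for almost every $t$. By (i), this forces $\ell_N^2\log N\to0$. \qed

\appendix

\section{Estimate on the stochastic convolution}\label{app-conv}

\begin{proof}[Proof of Proposition \ref{stochconv}]
Let $\tau_1$ be the minimum of $\tau$ and the first time at which one of the running quantities in \eqref{window} reaches its bound. By Lemma \ref{pair2}, $\tau_1=\tau$ w.h.p. Let $\bar Z$ be defined like $Z$, with the integrand multiplied by $\one_{\{s<\tau_1\}}$. Then $\bar Z=Z$ on $[0,\tau_1]$.

We use the Burkholder--Davis--Gundy inequality in $L^q$ \cite{NVW}: for $1<q,m<\infty$ and adapted $f_k$,
\[
\E\Big\|\sum_k\int f_k\,\d W^k\Big\|_q^m\le C\,\E\Big\|\Big(\int\sum_k|f_k|^2\,\d s\Big)^{1/2}\Big\|_q^m .
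\]
Denote by $G_t(x)$ the quantity $\int\sum_k|f_k|^2\,\d s$ corresponding to $\bar Z_t(x)$.

The Fourier transform of $\<\zeta\>^{-d-\alpha}$ is a Bessel kernel, which is bounded by $Ce^{-|z|/2}$. So for vectors $v_i$ and points $x_i$,
\[
\sum_k\Big|\sum_i\sigma_k(x_i)\cdot v_i\Big|^2\le C\ell^d\int\Big|\sum_iv_ie^{i\zeta\cdot x_i}\Big|^2\<\ell\zeta\>^{-d-\alpha}\,\d\zeta\le C\sum_{i,j}|v_i||v_j|e^{-|x_i-x_j|/2\ell}.
\]
Put $\lambda(s)=(s+h^2)^{1/2}$ and $U_\lambda(z)=\lambda^{-d}(1+|z|/\lambda)^{-d-1}$. Then $|\nabla e^{\nu s\Delta}V_h|\le C\lambda(s)^{-1}U_{\lambda(s)}$.

Let $s\in[t_n,t_{n+1}]$ with $s<t\wedge\tau_1$, and put $\lambda_n=\lambda(t-t_n)$. Then $\lambda(t-s)$ is comparable to $\lambda_n$, and $|X^i_s-X^i_{t_n}|\le h\le\lambda_n$. Hence
\[
|\nabla e^{\nu(t-s)\Delta}V_h|(x-X^i_s)\le C\lambda_n^{-1}U_{\lambda_n}(x-X^i_{t_n}).
\]
For the terms $i=j$ we use $U_{\lambda_n}\le h^{-d}$, and for $i\ne j$ we use \eqref{window}. This gives
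\[
G_t\le C\sum_{n:\,t_n<t\wedge\tau_1}\frac{t_1}{\lambda_n^2}\Big[\frac1{Nh^d}\,U_{\lambda_n}*S_{t_n}+N^{3\delta}\frac\ell h\,\big(U_{\lambda_n}*S_{t_n}\big)^2\Big].
\]
Since $U_{\lambda_n}\le CU_{\lambda_n}*V_h$ and $t_n<\tau$, the functions $U_{\lambda_n}*S_{t_n}$ are bounded in $\X$. Moreover $\sum_nt_1\lambda_n^{-2}\le C\log N$. Therefore $\|G_t\|_{q/2}\le CN^{3\delta}a_N^2\log N$, and
\[
\|\bar Z_t\|_{L^m(\Omega;L^q)}\le C_mN^{2\delta}a_N\quad\text{for all }m.
\]

For the time increments we use
\[
\d\bar Z=\nu\Delta\bar Z\,\d t+\one_{\{t<\tau_1\}}\sum_k\nabla\cdot V_h*(\sigma_kS_t)\,\d W^k .
\]
The same argument, with $e^{-|x_i-x_j|/2\ell}$ bounded by $1$, bounds all moments of $\Delta\bar Z_t$ and of the square function of the noise coefficient by a fixed power of $N$. Hence $\|\bar Z_t-\bar Z_s\|_{L^m(\Omega;L^q)}\le C_mN^{C_0}|t-s|^{1/2}$. Lemma \ref{kolm} completes the proof.
\end{proof}

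\section{Commutator estimates}\label{app-comm}

\begin{proof}[Proof of Lemma \ref{comm}(i)]
Let $\Psi_t$ be the flow of $v$. Its Jacobian is at least $1$ for $t\ge0$. So the map $\phi\mapsto\phi\circ\Psi_t$ has norm at most $1$ on $L^2$ and at most $e^{t\|\nabla v\|_\infty}$ on $H^1$. By complex interpolation and duality, $f_t=(\Psi_t)_\#f$ satisfies $\|f_t\|_w^2\le e^{\gamma t\|\nabla v\|_\infty}\|f\|_w^2$. With $\phi=w(D)f\in H^1$, convexity gives
\[
\|f_t\|_w^2\ge\|f\|_w^2+2\<\phi\circ\Psi_t-\phi,f\>.
\]
Combine the two inequalities, divide by $t$, and let $t\downarrow0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{comm}(ii)]
Let $J=w^{1/2}$, and use the same letter for the multiplier $J(D)$. Put $f=J\mu\in H^1$. Since $\nabla\cdot b\ge0$,
\[
\mathcal C_w(b,\mu)=2\<\nabla f,[J,b]\mu\>-\int(\nabla\cdot b)f^2\,\d x\le2\big\|\nabla\<rD\>^{-1}f\big\|_2\,\big\|\<rD\>[J,b]\mu\big\|_2 .
\]
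The first norm on the right equals $r^{-1}\|\mu\|_{w_1}$. All derivatives of $b(r\,\cdot)$ of order at least one are $O(r\log N)$. After rescaling to $r=1$, it is therefore enough to prove, for some $n_0=n_0(d)$, that
\begin{equation}\label{commbound}
\|\<D\>[J,b]\mu\|_2\le C\|\nabla b\|_{C_b^{n_0}}\|J\mu\|_2 .
\end{equation}
By density we may assume that $\mu$ is a Schwartz function. Uniformly in $\eta\le1$, we have $|\partial^\iota J|\le C_\iota\<\xi\>^{-1}J$ for $|\iota|\ge1$, and $J(\xi+\zeta)\le C\<\zeta\>^{d+2}J(\xi)$.

Take a smooth partition of unity $\sum_{j\in\mathbb Z^d}\chi(\xi-j)=1$ with ${\rm supp}\,\chi\subset(-1,1)^d$. Put $\mu_j=\chi(D-j)\mu$ and $b_k=\chi(D-k)b$. Then $\|\nabla b_k\|_\infty\le C\<k\>^{-n_0}\|\nabla b\|_{C_b^{n_0}}$.

Let $\chi_k$ be a standard cut-off equal to $1$ on $B(|k|+2\sqrt d)$ and supported in the ball of twice that radius. Put $\tilde J=(J-J(j))\chi_k(\cdot-j)$. Considering the Fourier supports, we see that $[J,b_k]\mu_j=[\tilde J,b_k]\mu_j$. Writing this commutator in terms of its kernel, we find
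\[
\|[\tilde J,b_k]\|_{L^2\to L^2}\le\|\nabla b_k\|_\infty\big\||z|\mathcal F^{-1}\tilde J\big\|_1\le C\|\nabla b_k\|_\infty\|\tilde J\|_{H^{d+2}}\le C\|\nabla b_k\|_\infty\<k\>^{n_1}\frac{J(j)}{\<j\>},
\]
where $n_1$ depends only on $d$. The spectrum of $[J,b_k]\mu_j$ lies in $j+k+(-2,2)^d$. So for fixed $k$ these functions are almost orthogonal in $j$, and
\[
\|\<D\>[J,b_k]\mu\|_2\le C\<k\>^{n_1+1-n_0}\|\nabla b\|_{C_b^{n_0}}\|J\mu\|_2 .
\]
Taking $n_0=n_1+d+2$ and summing over $k$ proves \eqref{commbound}.
\end{proof}

\section{Estimates on initial data}\label{app-init}

\begin{proof}[Proof of Lemma \ref{sampling}]
Write $V_\lambda*(\mu_N-f)=\sum_i\xi_i$, with independent centred $L^q$-valued summands. Apply Rosenthal's inequality at each point and integrate:
\[
\E\Big\|\sum_i\xi_i\Big\|_q^q\le CN^{-q/2}\|V_\lambda^2*f\|_{q/2}^{q/2}+CN^{1-q}\|V_\lambda^q*f\|_1\le C(N\lambda^d)^{-q/2}.
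\]
Moreover $\|\xi_i\|_q\le CN^{-1}\lambda^{-d/q'}\le C(N\lambda^d)^{-1/2}$. The Hoffmann-J{\o}rgensen inequality \cite[Chapter 6]{LT} states that
\[
\Big\|\sum_i\xi_i\Big\|_{L^m(\Omega;L^q)}\le C_m\Big(\E\Big\|\sum_i\xi_i\Big\|_q+\big\|\max_i\|\xi_i\|_q\big\|_{L^m(\Omega)}\Big).
\]
This gives the first assertion.

Now let $f$ be bounded, and put $L=\|f\|_\infty N\lambda^d$ and $n=\lceil2eL\rceil$. Divide $\R^d$ into cubes of side $\lambda$, with probabilities $p_j\le L/N$. The probability that some cube contains at least $n$ points is at most
\[
\sum_j\frac{(Np_j)^n}{n!}\le\frac{NL^{n-1}}{n!}\le N2^{-n}\to0 .
\]
Outside this event $\|V_\lambda*\mu_N\|_\infty\le Cn/(N\lambda^d)\le M_0$.
\end{proof}

\end{document}
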